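\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\spnewtheorem*{restated}{Theorem~\ref{thm:main}}{\bfseries}{\itshape}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\LPF}{LPF}
\DeclareMathOperator{\freq}{freq}

\begin{document}
\title{A Short Proof of the Time-Space Trade-Off for\\ the Longest Common Substring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{longest common substring (LCS) problem} asks for a longest string that occurs in $d\ge 2$ or more of $m$ given documents of total length $n$. Kociumaka, Starikovskaya and Vildh{\o}j [ESA'14] solved it deterministically in $\Oh(\tau)$ space and $\Oh(n^2/\tau)$ time for every $1\le\tau\le n$. We give a simpler proof of their theorem, for all $m$, $d$ and $\tau$ and for alphabets of polynomial size. It rests on two observations. First, it suffices to test one candidate per text position, namely the longest previous factor. Second, long candidates become short when each letter is replaced by two letters and a bit. These observations take the place of the amortized search and the periodicity analysis of the original proof.
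\end{abstract}

\section{Introduction}
An instance of the \emph{longest common substring (LCS) problem} consists of non-empty documents $T_1,\ldots,T_m$ of total length $n$ and a threshold $2\le d\le m$. Call a string \emph{common} if at least $d$ of the documents contain it. The task is to find a longest common string, an \emph{LCS}. We write $L$ for its length.

A suffix tree of all the documents yields an LCS in linear time~\cite{Weiner,Hui,Farach}, but it occupies $\Theta(n)$ words. Starikovskaya and Vildh{\o}j~\cite{SV} showed that $\Oh(\tau)$ words suffice for $n^{2/3}<\tau\le n$, with a running time of $n^2/\tau$ times factors depending on $d$ and $\log n$. Kociumaka, Starikovskaya and Vildh{\o}j~\cite{KSV} removed both the restriction on $\tau$ and the extra factors. Later trade-offs concern two documents and carry logarithmic factors: Ben-Nun et al.~\cite{BGKK} are faster when $L$ is large, and Bathie et al.~\cite{BCS} read one document as a stream. We know of no proof of the full result other than the one in~\cite{KSV}.

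\subsection{Our Result}
The model is that of~\cite{KSV}: a word RAM with $\Theta(\log n)$-bit words, read-only documents over an integer alphabet of size $n^{\Oh(1)}$, and working space counted in words. The answer is reported as a position and a length. We give a new proof of the main theorem of that paper.

\begin{theorem}[\cite{KSV}]\label{thm:main}
For every integer $1\le\tau\le n$, an LCS can be found deterministically in $\Oh(n^2/\tau)$ time and $\Oh(\tau)$ space.
\end{theorem}
We keep the outline of~\cite{KSV}: estimate $L$ up to $\Oh(\tau)$, cut out a middle part shared by nearby candidates, and count documents in suffix trees of size $\Oh(\tau)$. The two main steps are done differently.

\begin{itemize}
\item \emph{Choosing candidates.} The original algorithm discovers candidates in many small suffix trees and collects them in batches. It maintains excluded parts of a tree to avoid repetitions, and charges the work to the suffix tree of the whole input. We fix one candidate per position in advance (Lemma~\ref{lem:candidate}), so a batch is just $\tau$ consecutive positions.
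\item \emph{Shortening candidates.} The original algorithm substitutes a short string for the middle part. Since occurrences of that part may overlap, it must compute the period, distinguish two cases, and prove that the substitution is well defined and reversible. We use a position-by-position encoding for which overlaps are irrelevant (Lemma~\ref{lem:shorten}).
\end{itemize}
In addition, short and long documents are treated alike, one loop replaces the ternary search for $L$, and a brute-force search for a hash function replaces the deterministic dictionary of Ru\v{z}i\'c~\cite{Ruzic}. The only algorithms we cite are the three in Facts~\ref{fct:match} and~\ref{fct:tree}, all of which the original proof uses too.

Several ingredients are known. That longest previous factors account for the branching nodes of a suffix tree is implicit in McCreight's construction~\cite{McCreight}; see also~\cite{CI,CIIKRW}. Lemma~\ref{lem:candidate} is the special case that we need. Longest previous factors were computed block by block by K\"arkk\"ainen et al.~\cite{KKP} and by Bernardini et al.~\cite{BFGP}, and the first scan in Lemma~\ref{lem:short} is essentially the procedure of~\cite{BFGP} for short factors. For long factors, \cite{BFGP} also locates a shared middle part and extends its occurrences in both directions. The hash function is due to Fredman, Koml\'os and Szemer\'edi~\cite{FKS}. Our contribution is the encoding of Lemma~\ref{lem:shorten} and the use of these candidates for the LCS problem.

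\section{The Upper Bound}
Positions are numbered from $0$, and $S[i..j)$ stands for $S[i]\cdots S[j-1]$. Let $T$ be the string $T_1\$_1T_2\$_2\cdots T_m\$_m$ followed by infinitely many further sentinels. All sentinels are distinct; the one at position $p$ can be encoded as $p+1$ plus the largest letter.\footnote{It does not matter whether the documents are stored consecutively. We only scan $T$ from left to right or search it for one of its substrings. A substring containing a sentinel occurs once, and any other can be searched for separately in each document long enough to contain it.} Let $N$ be the least multiple of $\tau$ with $N\ge n+m$, so $N\le 3n$. We split $[0,N)$ into $N/\tau$ \emph{blocks} of $\tau$ consecutive positions.

The positions of $T_j\$_j$ have \emph{color} $j$, and all positions after $\$_m$ have color $m$. Thus colors never decrease from left to right. For strings $S$ and $P$, let $\freq_S(P)$ be the number of distinct colors among the positions $p<N$ at which $P$ occurs in $S$. A string that occurs twice in $T$ contains no sentinel, so $P$ is common if and only if $\freq_T(P)\ge d$.

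\paragraph{Classic tools.}
We use the following results. The \emph{depth} of a node in a suffix tree is the length of the string it spells.

\begin{fact}[\cite{GS,CP}]\label{fct:match}
The occurrences of a read-only pattern $P$ in a read-only text $S$ can be listed from left to right in $\Oh(|P|+|S|)$ time and constant space.
\end{fact}

\begin{fact}\label{fct:tree}
Each of the following takes $\Oh(s)$ time and space:
\begin{enumerate}
\item[(a)] building the generalized suffix tree of two strings of length $s$ whose letters are integers of magnitude $s^{\Oh(1)}$~\emph{\cite{Farach};}
\item[(b)] given a tree of size $\Oh(s)$ in which some leaves have colors from a range of $\Oh(s)$ integers, counting the distinct colors below every node~\emph{\cite{Hui}.}
\end{enumerate}
\end{fact}

\subsection{Estimating the Length in Constant Space}

\begin{lemma}\label{lem:estimate}
An integer $\ell\ge 0$ with $\ell\le L<\ell+2\tau$ can be computed in $\Oh(n^2/\tau)$ time and constant space.
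\end{lemma}
\begin{proof}
Start with $a=\ell=0$. While $a<N$, test whether $T[a..a+\ell+\tau)$ is common. If it is, add $\tau$ to $\ell$; otherwise, add $\tau$ to $a$. We always have $\ell\le L\le n$, so there are $\Oh(n/\tau)$ tests. A test lists the occurrences by Fact~\ref{fct:match} and counts the changes of color, in $\Oh(n)$ time.

For the final value of $\ell$, no string $T[a..a+\ell+\tau)$ with $a$ divisible by $\tau$ is common: either one of its prefixes failed a test, or it consists of sentinels. Every substring of $T$ of length $\ell+2\tau$ contains such a string, so $L<\ell+2\tau$.
\qed
\end{proof}

\subsection{An Exact Solution in $\Oh(\tau)$ Space}
For a string $S$ and a position $i$, let $\LPF_S(i)$ be the largest $k$ such that $S[i..i+k)$ also occurs in $S$ at a position smaller than $i$, with $\LPF_S(0)=0$. This substring is the \emph{longest previous factor} at $i$. These factors are our candidates. We first show that they include an LCS, then evaluate the short ones, and finally make the relevant ones short.

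\begin{lemma}\label{lem:candidate}
There is a position $i<N$ such that $\LPF_T(i)=L$ and $T[i..i+L)$ is common.
\end{lemma}
\begin{proof}
Let $P$ be an LCS and let $c$ be the letter following its leftmost occurrence in $T$. Since $Pc$ is not common, some occurrence of $P$ at a position smaller than $N$ is not followed by $c$. Let $i$ be the leftmost such position. Then $P$ occurs before $i$, and all occurrences before $i$ are followed by $c\ne T[i+L]$. Hence $\LPF_T(i)=L$.
\qed
\end{proof}

\subsubsection*{Short candidates.}
The next lemma will be applied to an encoding of $T$, so we state it for an arbitrary string. Positions keep the colors defined above.

\begin{lemma}\label{lem:short}
Let $X$ be an infinite string whose first $N+3\tau$ letters are integers of magnitude $n^{\Oh(1)}$ that can be generated from left to right in $\Oh(n)$ time and constant space. Given a block $I$, we can compute in $\Oh(n)$ time and $\Oh(\tau)$ space all $i\in I$ with $\LPF_X(i)<3\tau$, together with the values
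\[ k_i=\LPF_X(i) \qquad\text{and}\qquad f_i=\freq_X(X[i..i+k_i)). \]
\end{lemma}
\begin{proof}
The \emph{window} of a block $J=[b,b+\tau)$ is $W_J=X[b..b+4\tau)$. We read and store $W_I$, and then scan $X$ twice, remembering the last $4\tau$ letters. In both scans we build, for each block $J$ in turn, the generalized suffix tree of $W_I$ and $W_J$. This takes $\Oh(\tau)$ time by Fact~\ref{fct:tree}(a) if the letters are small enough; Section~\ref{ss:large} deals with larger letters.

The leaves of the $\tau$ longest suffixes of $W_I$ are the \emph{$I$-leaves}, and those of the $\tau$ longest suffixes of $W_J$ are the \emph{$J$-leaves}. We label each of them with its starting position in $X$, and give each $J$-leaf the color of that position. All these suffixes are longer than $3\tau$, which gives the one property of the tree that we need:
\begin{quote}
$(*)$ For $k\le 3\tau$, the $I$-leaf $i$ and another leaf labeled $p$ have a common ancestor of depth at least $k$ if and only if $X[i..i+k)=X[p..p+k)$.
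\end{quote}

\emph{First scan: lengths.} Compute the smallest label below each node. From each $I$-leaf $i$, climb to the first node $v_i$ that has a label smaller than $i$ below it or is the root. This climb leaves only nodes whose smallest label is $i$, so all climbs together take $\Oh(\tau)$ time. Let $k_i$ be the maximum depth of $v_i$ over all blocks $J$. By $(*)$, we have $k_i=\LPF_X(i)$ if $\LPF_X(i)<3\tau$, and $k_i\ge 3\tau$ otherwise. We discard the positions of the latter kind.

\emph{Second scan: frequencies.} Let $u_i$ be the highest ancestor of the $I$-leaf $i$ with depth at least $k_i$. The depth of $v_i$ is at most $k_i$, so we meet $u_i$ when we repeat the climb to $v_i$. By $(*)$, the $J$-leaves below $u_i$ are exactly the positions in $J$ at which $X[i..i+k_i)$ occurs. Fact~\ref{fct:tree}(b) gives the number of their colors, and a bottom-up pass gives the smallest and the largest one. We add this number to a counter $f_i$, initially zero. As colors never decrease, only the smallest color can have been counted before. This is the case exactly when it equals the largest color seen for $i$ in earlier blocks, which we store, and then we subtract one.

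Each scan spends $\Oh(\tau)$ time on each of the $N/\tau$ blocks, and keeps one tree and $\Oh(1)$ words per position of $I$.
\qed
\end{proof}

\subsubsection*{General case.}
Take $\ell$ from Lemma~\ref{lem:estimate} and put $q=\max(\ell-\tau,0)$, so that $0\le L-q<3\tau$. We shall shorten the candidates by $q$ letters. For a block $I$ with last position $e$, let $Q=T[e..e+q)$ and define a string $X_I$ by
\[
X_I[p]=\bigl(T[p],\ \beta_p,\ T[p+q]\bigr),\qquad
\beta_p=\begin{cases}1&\text{if $Q$ occurs in $T$ at position $p$,}\\ 0&\text{otherwise.}\end{cases}
\]
A triple can be written as an integer of magnitude $n^{\Oh(1)}$, and Fact~\ref{fct:match} produces the bits from left to right. Thus $X_I$ satisfies the hypothesis of Lemma~\ref{lem:short}.

\begin{lemma}\label{lem:shorten}
For all $i\in I$, $p\ge 0$ and $k\ge\ell-q$,
\[ X_I[i..i+k)=X_I[p..p+k) \iff T[i..i+k+q)=T[p..p+k+q). \]
\end{lemma}
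\begin{proof}
If $q=0$, then $X_I$ is $T$ with its letters renamed. So let $q>0$, in which case $k\ge\tau$. The implication from right to left holds because $X_I[t]$ is determined by $T[t..t+q+1)$.

Conversely, suppose that the two substrings of $X_I$ are equal, and compare the suffixes of $T$ starting at $i$ and $p$. By the first components, they agree at the offsets in $[0,k)$. By the third components, they agree at the offsets in $[q,q+k)$. Finally, $r=e-i$ satisfies $0\le r<\tau\le k$, so $\beta_{p+r}=\beta_{i+r}=\beta_e=1$. Hence both suffixes contain $Q$ at the offsets in $[r,r+q)$. This interval covers any gap $[k,q)$ between the other two.
\qed
\end{proof}

The algorithm is now as follows.
\begin{enumerate}
\item Compute $\ell$ by Lemma~\ref{lem:estimate}, and set $q=\max(\ell-\tau,0)$.
\item For each block $I$, apply Lemma~\ref{lem:short} to $X_I$ and $I$. Among all reported positions with $f_i\ge d$, keep one position $i$ with the largest $k_i$.
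\item Return $T[i..i+k_i+q)$.
\end{enumerate}
It makes $N/\tau$ calls to Lemma~\ref{lem:short}, so it takes $\Oh(n^2/\tau)$ time and $\Oh(\tau)$ space.

For correctness, let $i^*$ be the position from Lemma~\ref{lem:candidate} and let $I$ be its block. Lemma~\ref{lem:shorten} with $k=L-q$ and $k=L-q+1$ shows that $\LPF_{X_I}(i^*)=L-q<3\tau$, and that $X_I[i^*..i^*+L-q)$ occurs in $X_I$ at the same positions as $T[i^*..i^*+L)$ occurs in $T$. So $i^*$ is reported with $k_{i^*}=L-q$ and $f_{i^*}\ge d$. The position $i$ that we keep therefore has $k_i\ge L-q\ge\ell-q$. Lemma~\ref{lem:shorten} then applies to $i$ in its own block and gives $\freq_T(T[i..i+k_i+q))=f_i\ge d$. The returned string is thus common and has length at least $L$, so it is an LCS.

\subsection{Large Alphabets}\label{ss:large}
It remains to build each tree in Lemma~\ref{lem:short} in $\Oh(\tau)$ time. Let $s=4\tau$ be the length of a window. If $\tau\ge n^{1/7}$, the letters have magnitude $s^{\Oh(1)}$ and Fact~\ref{fct:tree}(a) applies directly. Otherwise we rename them, using the following hash function.

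\begin{lemma}[\cite{FKS}]\label{lem:hash}
There are integers $1\le g<p=\Oh(s^2\log n)$ such that $h(x)=(gx\bmod p)\bmod s^2$ is injective on the letters of $W_I$.
\end{lemma}
\begin{proof}
The product of the absolute differences of distinct letters of $W_I$ is $n^{\Oh(s^2)}$, while the product of the primes up to $y$ is $2^{\Omega(y)}$ by Chebyshev's bound. So some prime $p=\Oh(s^2\log n)$ divides none of these differences. If $h(x)=h(x')$ for distinct letters $x,x'$, then $g(x-x')$ is congruent modulo $p$ to a non-zero multiple of $s^2$ in $(-p,p)$. There are at most $2(p-1)/s^2$ such multiples, and each determines $g$. With fewer than $s^2/2$ pairs of letters, fewer than $p-1$ values of $g$ are ruled out.
\qed
\end{proof}
Before the two scans, we try all pairs $(p,g)$ in order of increasing $p$ until one works. This takes constant space and $\Oh(s^6\log^2 n)$ time, which is $\Oh(n)$ since $\tau<n^{1/7}$. For each block $J$, we radix sort the letters of $W_I$ and $W_J$ by their hash values in $\Oh(s)$ time. A group with equal hash values contains at most one distinct letter $x$ of $W_I$. We rename the copies of $x$ to $h(x)+1$ and, as in~\cite{KSV}, give all letters absent from $W_I$ a single name, $0$. No equality test involving a letter of $W_I$ changes its outcome, so $(*)$ still holds. The new letters are at most $s^2$, so Fact~\ref{fct:tree}(a) applies. This completes the proof of Lemma~\ref{lem:short}, and with it the proof of the theorem.

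\begin{restated}
For every integer $1\le\tau\le n$, an LCS can be found deterministically in $\Oh(n^2/\tau)$ time and $\Oh(\tau)$ space.
\end{restated}

\section{Conclusions}
Once $L$ is known up to $\Oh(\tau)$, the trade-off follows from a nested loop over pairs of blocks, with the classic linear-time machinery applied to each pair. Periodicity appears only inside the pattern matching algorithm of Fact~\ref{fct:match}. We have not improved the bounds, and the question raised in~\cite{KSV} of the optimal time-space product is unaffected by our proof.

\end{document}
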